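\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Eone}{\mathbb{E}_1}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\res}{\upharpoonright}
\newcommand{\co}{\mathord{\sim}}
\newcommand{\Sa}{\Sigma^1_1}
\newcommand{\Pa}{\Pi^1_1}
\newcommand{\Da}{\Delta^1_1}
\renewcommand{\phi}{\varphi}

\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{introtheorem}{Theorem}

\begin{document}

\title[A dichotomy for iterated unions]{A dichotomy for iterated
  countable unions of isomorphism relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the equivalence relations that can be built from
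  isomorphism of countable structures by iterating countable unions,
  countable intersections, and Friedman--Stanley jumps. We show that a
  Borel equivalence relation that is Borel reducible to one of them is
  either classifiable by countable structures or admits a continuous
  embedding of $\Eone$. This extends the de Rancourt--Miller dichotomy from
  a single union to all countable levels. We deduce it from an
  interpolation theorem for pairs of equivalence relations, neither of
  which need be Borel.
\end{abstract}

\maketitle

\section*{Introduction}

Given binary relations $R$ on $X$ and $S$ on $Y$, we call a map $\phi \colon
X \to Y$ a \emph{homomorphism} from $R$ to $S$ if $R$ is contained in the
\emph{pullback} $\phi^{-1}(S) = \{(x,x') \mid \phi(x) \mathrel{S}
\phi(x')\}$, a \emph{reduction} if $R = \phi^{-1}(S)$, and an
\emph{embedding} if it is a one-to-one reduction. An equivalence relation on
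a Polish space is \emph{smooth} if it is Borel reducible to equality on
$2^\N$, and \emph{$\sigma$-smooth} if it is the union of countably many
smooth subequivalence relations. It is \emph{classifiable} if it is Borel
reducible to isomorphism of countable structures in a countable language.
Classifiable relations are analytic, but need not be Borel. We write $\Eone$
for eventual equality of sequences in $(2^\N)^\N$. By \cite[Theorem
4.2]{KL}, it is not Borel reducible to the orbit equivalence relation of a
Borel action of a Polish group, so it is not classifiable.

Kechris--Louveau \cite{KL} proved that an increasing union of a sequence of
smooth equivalence relations either embeds $\Eone$ or is Borel reducible to a
hyperfinite one. De Rancourt--Miller \cite[Theorem 1]{dRM} proved that a
$\sigma$-smooth equivalence relation either embeds $\Eone$ or is Borel
reducible to a countable Borel one. Both results concern a single union,
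and the generalizations in \cite{dRM} remain within the class of
potentially $F_\sigma$ relations (those that become $F_\sigma$ in some Polish
topology with the same Borel sets). One level higher, Kanovei \cite{Kanovei}
showed that an equivalence relation that is Borel reducible to $\Eone \times
\mathbb{E}_0^\N$ either Borel reduces $\Eone$ or is Borel reducible to
equality of countable sets of reals.

Here we treat all levels at once. The \emph{jump} of an equivalence relation
$E$ on $X$ is the relation $E^+$ on $X^\N$ that holds between two sequences
when they meet the same $E$-classes. Let $\calK$ be the least class of
equivalence relations on Polish spaces that contains the classifiable ones
and is closed under Borel reducibility, jumps, countable intersections, and
those countable unions that are transitive. It contains the $\sigma$-smooth
relations, and it is closed under countable products and Fubini products
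modulo the ideal of finite sets. So it contains $\Eone^\N$, $\Eone^+$, the
relations induced by the iterated Fr\'echet ideals, and indeed the whole
class that Kanovei--Reeken \cite{KR} showed to be free of turbulence.

\begin{introtheorem} \label{intro:main}
  Suppose that $E$ is a Borel equivalence relation in $\calK$. Then exactly
  one of the following holds:
  \begin{enumerate}
    \item The relation $E$ is classifiable.
    \item There is a continuous embedding of $\Eone$ into $E$.
  \end{enumerate}
\end{introtheorem}

A relation that does not embed $\Eone$ can be an intersection of relations
that do, so Theorem \ref{intro:main} is not a suitable inductive hypothesis.
Our primary result is the following stronger statement about pairs:

\begin{introtheorem} \label{intro:pairs}
  Suppose that $F \in \calK$ and $E$ is an analytic subequivalence relation
  of $F$. Then exactly one of the following holds:
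  \begin{enumerate}
    \item For every Borel set $R \supseteq F$, there is a classifiable Borel
      equivalence relation $F'$ such that $E \subseteq F' \subseteq R$.
    \item There is a continuous map that is an embedding of $\Eone$ into both
      $E$ and $F$.
  \end{enumerate}
\end{introtheorem}

When $F$ is Borel, condition (1) says that some classifiable Borel equivalence
relation lies between $E$ and $F$. When $E = F$, the theorem is a dichotomy
for the non-Borel members of $\calK$ as well. For instance, an equivalence
relation that is a countable union of arbitrary classifiable ones either
embeds $\Eone$ or is an intersection of $\aleph_1$ classifiable Borel
equivalence relations.

At low levels, the argument gives sharper bounds. The following generalizes
Kanovei's theorem:

\begin{introtheorem} \label{intro:products}
  Suppose that $E$ is Borel reducible to a countable product of
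  $\sigma$-smooth equivalence relations. Then exactly one of the following
  holds:
  \begin{enumerate}
    \item There is a Borel reduction of $E$ to the jump of equality on $2^\N$.
    \item There is a continuous embedding of $\Eone$ into $E$.
  \end{enumerate}
\end{introtheorem}

For a single union, we obtain:

\begin{introtheorem} \label{intro:unions}
  Suppose that $\calF$ is a class of Borel equivalence relations, each of which
  is potentially $F_\sigma$ or in $\calK$, that is closed under countable
  disjoint unions and countable-index Borel superequivalence relations. If an
  equivalence relation $E$ is the union of countably many subequivalence
  relations that are Borel reducible to members of $\calF$, then either $E$ is
  Borel reducible to a member of $\calF$ or there is a continuous embedding of
  $\Eone$ into $E$.
\end{introtheorem}

This is \cite[Theorem 7.1]{dRM} with its hypothesis of strong idealisticity
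removed and its $F_\sigma$ hypothesis relaxed. Taking $\calF$ to be the class
of countable Borel equivalence relations recovers \cite[Theorem 1]{dRM}.

Some restriction to a class such as $\calK$ is necessary in Theorems
\ref{intro:main} and \ref{intro:pairs}, since a generically turbulent Borel
orbit equivalence relation satisfies neither alternative (see \cite{Hjorth}).
It is natural to ask whether membership in $\calK$ can be replaced with an
intrinsic condition excluding turbulence, such as the virtual placidity of
Larson--Zapletal \cite{LZ}. We do not prove this.

In \S\ref{sec:notation} and \S\ref{sec:prelim}, we fix notation and collect
definability results. In \S\ref{sec:aligned}, we construct copies of $\Eone$.
In \S\ref{sec:tame}, we show that the members of $\calK$ are simple on such
copies. In \S\ref{sec:local}, we prove a local version of \cite[Theorem
6.2]{dRM}. In \S\ref{sec:tests}, we carry out the induction on the
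construction of $\calK$, and in \S\ref{sec:primary}, we obtain Theorems
\ref{intro:main}--\ref{intro:unions}.

\section{Notation and definitions} \label{sec:notation}

Set $Z = (2^\N)^\N$, and let $\F_k$ be the relation on $Z$ of agreeing at all
coordinates $j \ge k$. We write $\Delta(X)$ for equality on $X$, $\co R$ for
the complement of $R$, $R \res Y$ for $R \cap (Y \times Y)$, and $[Y]_E$ for
the $E$-saturation of $Y$. Given equivalence relations $E$ and $G$, we say
that $E$ has \emph{countable index over $G$ on $Y$} if each $E$-class meets
only countably many classes of $G \res Y$. We do not require that $G \subseteq
E$. When only the Borel structure matters, we regard Borel sets as Polish
spaces. Our general reference is \cite{Kechris}.

For a binary relation $D$ on $X \times \N$, define $D^\sharp$ on $X$ by
\[
  x \mathrel{D^\sharp} y \iff \forall i \exists j \ (x,i) \mathrel{D} (y,j)
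  \text{ and } \forall j \exists i \ (x,i) \mathrel{D} (y,j).
\]
If $D$ is an equivalence relation, then $D^\sharp$ is a Borel pullback of
$D^+$. Conversely, every Borel pullback of a jump $G^+$ has the form
$D^\sharp$ for a Borel pullback $D$ of $G$.

For $\alpha < \omega_1$, let $\calK_\alpha$ consist of the classifiable
relations, the countable intersections and transitive countable unions of
members of $\bigcup_{\beta < \alpha} \calK_\beta$, and the relations
$D^\sharp$ for $D \in \bigcup_{\beta < \alpha} \calK_\beta$. By induction,
each $\calK_\alpha$ consists of analytic relations and is closed under Borel
pullbacks. Hence $\calK = \bigcup_{\alpha < \omega_1} \calK_\alpha$.

\section{Preliminaries} \label{sec:prelim}

We use the following standard consequences of the Scott analysis.

\begin{proposition} \label{scott}
  \begin{enumerate}
    \item The classifiable Borel equivalence relations form the least class
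      that contains $\Delta(2^\N)$ and is closed under Borel reducibility,
      countable products, and jumps. Each of them is Borel reducible to a
      classifiable Borel orbit equivalence relation.
    \item If $F$ is classifiable and $R \supseteq F$ is Borel, then there is a
      classifiable Borel equivalence relation between $F$ and $R$.
    \item Every classifiable equivalence relation on a Polish space has a
      Borel restriction to some comeager Borel set.
  \end{enumerate}
\end{proposition}

For (1), see \cite{FS} and \cite{Gao}. For (2), recall that the
back-and-forth equivalences $\equiv_\alpha$ are classifiable and Borel, and
that, by boundedness, every analytic set of pairs of non-isomorphic structures
is disjoint from one of them. For (3), see \cite[\S2]{MottoRos}.

By \emph{reflection}, we mean the first reflection theorem \cite[Theorem
35.10]{Kechris}: an analytic set with a
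$\mathbf{\Pi}^1_1$-on-$\mathbf{\Sigma}^1_1$ property has a Borel superset
with that property.

\begin{proposition} \label{majorants}
  Suppose that $X$ is a Polish space, $R \subseteq X \times X$ is Borel, $H$
  and $H_i$ are analytic equivalence relations on $X$, and $D$ is an analytic
  equivalence relation on $X \times \N$.
  \begin{enumerate}
    \item If $H \subseteq R$, then some Borel equivalence relation lies
      between $H$ and $R$.
    \item If $\bigcap_{i \in \N} H_i \subseteq R$, then there are Borel
      equivalence relations $R_i \supseteq H_i$ with $\bigcap_{i \in \N} R_i
      \subseteq R$.
    \item If $D^\sharp \subseteq R$, then there is a Borel equivalence
      relation $D_1 \supseteq D$ with $D_1^\sharp \subseteq R$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), start from $H$, and alternate infinitely often between reflecting
  the property of generating an equivalence relation contained in $R$ and
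  passing to the generated equivalence relation. The union of the resulting
  chain is as desired. For (2), Novikov's separation theorem \cite[Theorem
  28.5]{Kechris} gives Borel sets $B_i \supseteq H_i \setminus R$ with empty
  intersection, and we apply (1) to $H_i \subseteq B_i \cup R$. For (3),
  reflection gives a Borel set $B \supseteq D$ with $B^\sharp \subseteq R$,
  and we apply (1) to $D \subseteq B$.
\end{proof}

We need the following case of the Lusin--Novikov theorem over quotients
\cite[Theorem 2.12]{dRM2}, in the form used in \cite[Proposition 3.13]{dRM}.

\begin{theorem}[de Rancourt--Miller] \label{lusinnovikov}
  Suppose that $G$ is a Borel orbit equivalence relation of a Borel action of
  a Polish group on a Polish space $Y$, and $G'$ is a countable-index Borel
  superequivalence relation of $G$. Then there are Borel maps $g_n \colon Y
  \to Y$ such that $[y]_{G'} = \bigcup_{n \in \N} [g_n(y)]_G$ for all $y \in Y$.
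\end{theorem}

\begin{proposition} \label{conversion}
  Suppose that $E \subseteq H$ are equivalence relations on a Polish space
  $X$, with $E$ analytic and $H$ Borel, $G$ is a Borel orbit equivalence
  relation on a Polish space $Y$, and $f \colon X \to Y$ is Borel. If
  $f^{-1}(G) \subseteq H$ and $E$ has countable index over $f^{-1}(G)$, then
  there is a Borel map $g \colon X \to Y^\N$ such that $E \subseteq
  g^{-1}(G^+) \subseteq H$.
\end{proposition}

\begin{proof}
  For $S \subseteq X \times Y$, let $S^*$ be its $(E \times G)$-saturation.
  Call $S$ \emph{sparse} if every section $S^*_x$ meets only countably many
  $G$-classes and $S^*_x \cap S^*_{x'} \neq \emptyset \implies x \mathrel{H}
  x'$. The graph of $f$ is sparse. Sparseness is
  $\mathbf{\Pi}^1_1$-on-$\mathbf{\Sigma}^1_1$, since having a section that
  meets only countably many $G$-classes is a co-analytic condition on the
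  parameter of an analytic family \cite[Corollary 3.5]{dRM}. It is also
  preserved by saturation and by countable increasing unions. Alternating
  reflection and saturation therefore yields a sparse Borel set $S = S^*$
  containing the graph of $f$.

  Let $(x,y) \mathrel{G'} (x',y')$ hold if $x = x'$ and either $y \mathrel{G}
  y'$ or $y, y' \in S_x$. This is a countable-index Borel superequivalence
  relation of the orbit equivalence relation $\Delta(X) \times G$. Let $g_n$
  be given by Theorem \ref{lusinnovikov}, and let $g(x)(n)$ be the second
  coordinate of $g_n(x, f(x))$. Then $[g(x)(\N)]_G = S_x$. This set is
  nonempty and depends only on $[x]_E$, and sparseness ensures that it
  determines $[x]_H$.
\end{proof}

Together with Proposition \ref{scott}, this gives:

\begin{corollary} \label{conversion:classifiable}
  Suppose that $E \subseteq H$ are as above, and $E$ has countable index over
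  a classifiable Borel subequivalence relation of $H$. Then some classifiable
  Borel equivalence relation lies between $E$ and $H$.
\end{corollary}

\section{Aligned mappings} \label{sec:aligned}

A \emph{filtered space} is a nonempty Polish space $W$, equipped with closed
equivalence relations $\Delta(W) = Q_0 \subseteq Q_1 \subseteq \cdots$ under
each of which open sets have open saturations. The space $Z$ is filtered by
$(\F_k)_{k \in \N}$, and nonempty open subsets of filtered spaces are
filtered. The following is an abstract form of the splitting constructions of
\cite{KL} and \cite[\S2]{CLM}.

\begin{proposition} \label{mycielski}
  Suppose that $W$ is a filtered space, $C \subseteq W$ is comeager, and $C_k$
  is a comeager subset of $Q_{k+1}$ for all $k \in \N$. Suppose also that, for
  countably many $i$, we are given $k_i \in \N$ and a closed set $R_i \subseteq
  W \times W$ such that $R_i \cap Q_l$ is nowhere dense in $Q_l$ for all $l >
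  k_i$. Then there is a continuous map $\psi \colon Z \to C$ that is a
  homomorphism from $\F_k$ to $Q_k$, from $\F_{k+1} \setminus \F_k$ to $C_k$,
  and from $\co\F_{k_i}$ to $\co R_i$, for all $i$ and $k$.
\end{proposition}

\begin{proof}
  Identify $Z$ with $2^\N$ via a bijection $\N \to \N \times \N$, and let
  $\lambda(t)$ be the coordinate of $Z$ to which the $t$th bit belongs. For $s,
  s' \in 2^n$, let $\delta(s,s')$ be the least $k$ such that $s(t) = s'(t)$
  whenever $t < n$ and $\lambda(t) \ge k$. This is an ultrametric. Write
  $[U]_k$ for $[U]_{Q_k}$. A family $(U_s)_{s \in 2^n}$ of nonempty open sets
  is \emph{balanced} if $U_s \subseteq [U_{s'}]_{\delta(s,s')}$ for all $s$
  and $s'$. We note three operations on balanced families.

  (i) If $V \subseteq U_r$ is nonempty and open, then the sets $U'_s = U_s
  \cap [V]_{\delta(s,r)}$ form a balanced family with $U'_r = V$. Indeed, $V
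  \subseteq [U'_s]_{\delta(s,r)}$ for all $s$. Suppose that $a \in U'_s$ and
  $k = \delta(s,s')$. If $\delta(s',r) \le k$, then $\delta(s,r) \le k$, so $a
  \in [V]_k \subseteq [U'_{s'}]_k$. Otherwise $\delta(s,r) = \delta(s',r) >
  k$, so any point of $U_{s'}$ that is $Q_k$-related to $a$ is in $U'_{s'}$.

  (ii) If $V \subseteq U_s$ and $V' \subseteq U_{s'}$ are open and $V \times
  V'$ meets $Q_{\delta(s,s')}$, then the family has a balanced refinement in
  which $U_s \subseteq V$ and $U_{s'} \subseteq V'$. To see this, apply (i) to
  $V \cap [V']_{\delta(s,s')}$. The new set indexed by $s'$ meets $V'$, and
  we apply (i) to the intersection.

  (iii) Setting $U_{s ^\frown (j)} = U_s$ for $j < 2$ yields a balanced family
  indexed by $2^{n+1}$.

  Fix decreasing sequences of dense open sets $D_n \subseteq W$ and $D_{k,n}
  \subseteq Q_{k+1}$ whose intersections are contained in $C$ and $C_k$,
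  respectively, as well as a compatible complete metric on $W$. Using (iii)
  once and (i) and (ii) finitely many times at each stage, we obtain balanced
  families $(U_s)_{s \in 2^n}$ such that, for all $n > 0$ and $s, s' \in 2^n$:
  \begin{itemize}
    \item $\overline{U_s} \subseteq U_{s \res (n-1)} \cap D_n$ and
      $\mathrm{diam}(U_s) \le 1/n$.
    \item If $\delta(s,s') = k + 1$, then $(U_s \times U_{s'}) \cap Q_{k+1}
      \subseteq D_{k,n}$.
    \item If $i < n$ and $\delta(s,s') > k_i$, then $(U_s \times U_{s'}) \cap
      R_i = \emptyset$.
  \end{itemize}
  Let $\psi(x)$ be the unique point of $\bigcap_n U_{x \res n}$. If $x
  \mathrel{\F_k} y$, then each $U_{x \res n} \times U_{y \res n}$ meets the
  closed set $Q_k$, so $\psi(x) \mathrel{Q_k} \psi(y)$. For all large $n$, we
  have $\delta(x \res n, y \res n) = k + 1$ if $(x,y) \in \F_{k+1} \setminus
  \F_k$, and $\delta(x \res n, y \res n) > k_i$ if $(x,y) \notin \F_{k_i}$.
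  The remaining properties follow.
\end{proof}

Following \cite{dRM}, we call a continuous map $\psi \colon Z \to Z$
\emph{aligned} if it reduces each $\F_k$ to itself. Aligned maps are closed
under composition and reduce $\Eone$ to itself. As $\F_k$ is nowhere dense in
$\F_l$ for $l > k$, we can include the relations $\F_k$ among the $R_i$ and
obtain:

\begin{corollary} \label{aligned}
  If the space $W$ in Proposition \ref{mycielski} is an open subset of $Z$,
  then $\psi$ can be taken to be aligned. In particular, every non-meager
  subset of $Z$ with the Baire property contains the range of an aligned map,
  and countably many Baire measurable maps from $Z$ to Polish spaces can be made
  continuous by composing them with a single aligned map.
\end{corollary}

We say that $\phi \colon Z \to X$ \emph{splits} an equivalence relation $G$ on
an open set $O$ if, for some $k$, it is a homomorphism from $(\F_{k+1}
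\setminus \F_k) \res O$ to $\co G$. We say that $\phi$ splits $G$ \emph{at} $x$
if it splits $G$ on a neighborhood of $x$. If $\psi$ is aligned and $\phi$
splits $G$ at $\psi(x)$, then $\phi \circ \psi$ splits $G$ at $x$. A map that
splits $G$ at some point cannot take all of its values in one $G$-class.

\begin{lemma} \label{splitting}
  Suppose that $\phi, \phi' \colon Z \to X$, and $k$ witnesses that $\phi$
  splits $G$ on $O$. Then $\{(x,y) \in O \times Z \mid \phi(x) \mathrel{G}
  \phi'(y)\}$ contains no nonempty open subset of $\F_l$ for any $l > k$.
\end{lemma}

\begin{proof}
  Every nonempty open subset of $\F_l$ contains pairs $(x,y)$ and $(x',y)$
  such that $x$ and $x'$ differ exactly at coordinate $k$.
\end{proof}

For $m \in \N$, $s \in (2^m)^m$, and $x \in Z$, let $s \oplus x$ be the result
of replacing $x(k)$ with $s(k) ^\frown x(k)$ for all $k < m$. If $\rho$ is
aligned, then so is the map $\rho^{[m]}$ given by $\rho^{[m]}(s \oplus x) = s
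\oplus \rho(x)$. We call a set $\calD$ of aligned maps \emph{rich} if it is
closed under composition on the right with aligned maps and, for all aligned
$\psi$ and all $m$, there is an aligned $\rho$ with $\psi \circ \rho^{[m]} \in
\calD$.

\begin{proposition} \label{fusion}
  Any countably many rich sets $\calD_n$ have a common element.
\end{proposition}

\begin{proof}
  Recursively choose increasing numbers $m_n$ and maps $\theta_n =
  \rho_n^{[m_n]}$ with $\theta_0 \circ \cdots \circ \theta_n \in \calD_n$. Take
  $m_n$ so large that, for all $k < n$, the map $\theta_k \circ \cdots \circ
  \theta_{n-1}$ sends each set $s \oplus Z$ with $s \in (2^{m_n})^{m_n}$ to a set
  of diameter at most $2^{-n}$. Then the limits $\Theta_k = \lim_n \theta_k
  \circ \cdots \circ \theta_n$ are uniform, and $\Theta_k = \theta_k \circ
  \Theta_{k+1}$. Each $\Theta_k$ is a homomorphism from each $\F_j$ to itself.
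  If $x(j)(l) \neq y(j)(l)$ and $n \ge k$ satisfies $m_n > \max(j,l)$, then
  $\Theta_n(x)(j) \neq \Theta_n(y)(j)$, so $\Theta_k(x)$ and $\Theta_k(y)$ are
  not $\F_j$-related. Thus each $\Theta_k$ is aligned, and $\Theta_0 = \theta_0
  \circ \cdots \circ \theta_n \circ \Theta_{n+1} \in \calD_n$ for all $n$.
\end{proof}

\section{Tameness} \label{sec:tame}

Let $F$ be an equivalence relation on a Polish space $X$. A countable family
of maps $\phi_i \colon Z \to X$ is \emph{$F$-simple} if there is a countable
set $C \subseteq X$ such that
\[
  \bigl( (x,y) \notin \Eone \text{ and } \phi_i(x) \mathrel{F} \phi_j(y)
  \bigr) \implies \phi_i(x) \in [C]_F
\]
for all $i$, $j$, $x$, and $y$. We say that $F$ is \emph{tame} if, for every
countable family of Borel maps $\phi_i \colon Z \to X$, there is an aligned
$\psi$ for which $(\phi_i \circ \psi)_i$ is $F$-simple. By Corollary
\ref{aligned}, the same is then true for Baire measurable maps. This notion is
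modeled on placidity \cite{LZ}, and the induction below parallels that of
\cite{KR}. Related canonization theorems for products of perfect sets appear
in \cite{KSZ}.

\begin{lemma} \label{tame:rich}
  Suppose that $F$ is tame and $(\phi_i)_i$ is a countable family of Borel
  maps. Then the set of aligned $\psi$ for which $(\phi_i \circ \psi)_i$ is
  $F$-simple is rich.
\end{lemma}

\begin{proof}
  Closure under composition on the right is clear. Given $\psi$ and $m$, obtain
  $\rho$ by applying tameness to the maps $x \mapsto \phi_i(\psi(s \oplus x))$,
  where $s \in (2^m)^m$.
\end{proof}

The next lemma is essentially a fact about non-wellfounded iterations of
perfect set forcing (see \cite{Kanovei:Sacks}).

\begin{lemma} \label{functions}
  Suppose that $Y$ is a Polish space and $\phi \colon Z \to Y$ is Borel. Then
  there is an aligned $\psi$ such that $\phi \circ \psi$ is continuous, and is
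  either constant or a homomorphism from some $\co\F_k$ to $\co\Delta(Y)$.
\end{lemma}

\begin{proof}
  We can assume that $\phi$ is continuous. Let $V_k$ be the union of the open
  sets $O$ for which $\phi$ is constant on each class of $\F_k \res O$.

  Suppose first that some nonempty open set $O$ is disjoint from some $V_k$.
  Set $R = \phi^{-1}(\Delta(Y)) \res O$. If $l > k$ and $U, U' \subseteq O$
  were open sets with $\emptyset \neq (U \times U') \cap \F_l \subseteq R$,
  then the nonempty open set $U \cap [U']_{\F_l}$ would be contained in $V_k$.
  So $R$ is nowhere dense in $\F_l$ for all $l > k$, and Corollary
  \ref{aligned} yields the second alternative.

  Otherwise $\bigcap_k V_k$ is comeager, so, after composing with an aligned
  map, we can assume that $V_k = Z$ for all $k$. By compactness, there are
  numbers $l_k$ such that $\phi(x) = \phi(y)$ whenever $x$ and $y$ differ only
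  at coordinate $k$ and $x(k) \res l_k = y(k) \res l_k$. Define $\psi(x)(k) =
  (0)^{l_k} {}^\frown x(k)$. Then $\phi \circ \psi$ is continuous and
  $\Eone$-invariant, and therefore constant.
\end{proof}

\begin{proposition} \label{tame}
  Every member of $\calK$ is tame.
\end{proposition}

\begin{proof}
  Tameness is clearly preserved under Borel pullbacks. In each of the following
  cases, $(\phi_i)_{i \in I}$ is a countable family of Borel maps into the
  underlying space.

  \emph{Equality on $2^\N$.} Let $\calD_i$ be the set of aligned $\psi$ such
  that $\phi_i \circ \psi$ is continuous and $Z$ is a finite union of clopen
  sets, on each of which $\phi_i \circ \psi$ is constant or splits equality.
  This set is rich: given $\psi$ and $m$, apply Lemma \ref{functions}
  successively to the finitely many maps $x \mapsto \phi_i(\psi(s \oplus x))$.
  By Proposition \ref{fusion}, we can assume that the identity is in every
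  $\calD_i$. Let $C$ be the set of the constant values arising from the
  corresponding covers. For all $i, j \in I$ and each set $O$ of the $i$th
  cover on which $\phi_i$ splits equality, the set $\{(x,y) \in O \times Z \mid
  \phi_i(x) = \phi_j(y)\}$ is closed. By Lemma \ref{splitting} and Corollary
  \ref{aligned}, some aligned $\psi$ sends $\co\Eone$ outside all of these sets.
  Then $C$ witnesses that $(\phi_i \circ \psi)_i$ is simple.

  \emph{Unions and intersections.} Suppose that the relations $F_n$ are
  analytic and tame. By Lemma \ref{tame:rich} and Proposition \ref{fusion}, we
  can assume that $(\phi_i)_i$ is $F_n$-simple for all $n$, with witnesses
  $C_n$. If $\bigcup_n F_n$ is transitive, then $\bigcup_n C_n$ witnesses
  simplicity for it. For $F = \bigcap_n F_n$, define
  \[
    S = \bigcap_n [C_n]_{F_n} \quad \text{and} \quad
    h(a) = \{(n,c) \mid c \in C_n \text{ and } a \mathrel{F_n} c\}.
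  \]
  We view the values of $h$ as points of $2^\N$. The following then hold:
  \begin{itemize}
    \item If $(x,y) \notin \Eone$ and $\phi_i(x) \mathrel{F} \phi_j(y)$, then
      $\phi_i(x) \in S$.
    \item The map $h$ is $F$-invariant, and points of $S$ with the same image
      are $F$-related.
    \item Each map $h \circ \phi_i$ is Baire measurable.
  \end{itemize}
  By the first case, there are an aligned $\psi$ and a countable set $T$
  witnessing that $(h \circ \phi_i \circ \psi)_i$ is simple for equality. As $S
  \cap h^{-1}(T)$ meets only countably many $F$-classes, $(\phi_i \circ
  \psi)_i$ is $F$-simple.

  \emph{Jumps.} Suppose that $G$ is analytic and tame, and $F = G^+$. We can
  assume that the family of the maps $x \mapsto \phi_i(x)(l)$, for $i \in I$
  and $l \in \N$, is $G$-simple with witness $C$. Then $S = ([C]_G)^\N$ and
  $h(a) = C \cap [a(\N)]_G$ have the three properties listed above, and we
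  conclude in the same way.

  \emph{Classifiable relations.} A countable product is an intersection of
  pullbacks of its factors. So the preceding cases and Proposition
  \ref{scott}(1) show that classifiable Borel relations are tame. If $F$ is an
  arbitrary classifiable relation, then its pullback $F^*$ along $(x,i) \mapsto
  \phi_i(x)$ is Borel on a comeager Borel set $B \subseteq Z \times I$, by
  Proposition \ref{scott}(3). Fix an aligned $\psi$ with $\psi(Z) \times I
  \subseteq B$, and apply the tameness of $F^* \res B$ to the maps $x \mapsto
  (\psi(x), i)$.
\end{proof}

\begin{corollary} \label{tame:separate}
  Suppose that $\phi \colon Z \to X$ is Borel and $F_n \in \calK$ for
  countably many $n$. If there are no $n$ and aligned $\psi$ for which
  $\phi(\psi(Z))$ lies in one $F_n$-class, then there is an aligned $\psi$ such
  that $(\phi \circ \psi)^{-1}(F_n) \subseteq \Eone$ for all $n$.
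\end{corollary}

\begin{proof}
  By Propositions \ref{fusion} and \ref{tame} and Lemma \ref{tame:rich}, we can
  assume that the one-element family $(\phi)$ is $F_n$-simple for all $n$, with
  witnesses $C_n$. The hypothesis and Corollary \ref{aligned} ensure that the
  analytic sets $\phi^{-1}([c]_{F_n})$ are meager. So the range of some aligned
  map avoids every $\phi^{-1}([C_n]_{F_n})$.
\end{proof}

\begin{corollary} \label{injective}
  Suppose that $E$ is an equivalence relation on a Polish space $X$, $F
  \supseteq E$ is a binary relation on $X$, and $\phi \colon Z \to X$ is a Borel
  homomorphism from $\Eone$ to $E$ with $\phi^{-1}(F) \subseteq \Eone$. Then
  some continuous map embeds $\Eone$ into both $E$ and $F$.
\end{corollary}

\begin{proof}
  Apply Lemma \ref{functions}. The map $\phi \circ \psi$ is not constant, so it
  is a homomorphism from some $\co\F_k$ to $\co\Delta(X)$. Compose it with the
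  map that puts $k$ copies of a fixed element of $2^\N$ in front of a sequence.
\end{proof}

\section{A local dichotomy} \label{sec:local}

Given sets $K_n \subseteq X$, indexed by a countable set $I$, and an
upward-closed family $P$ of subsets of $I$, define
\[
  K_P = \bigl\{ x \in X \bigm| \{n \in I \mid x \in K_n\} \in P \bigr\}.
\]
As $x \in K_P \iff \exists p \in P \ \forall n \in p \ x \in K_n$, this set is
analytic when $P$ is Borel and each $K_n$ is analytic. The following result
plays the role of \cite[Theorem 6.2]{dRM}. Here the relations $G_n$ need not be
contained in $E$, and which of them are split may vary from point to point.

\begin{theorem} \label{local}
  Suppose that $X$ is a Polish space, $E$ is an analytic equivalence relation
  on $X$, $(G_n)_{n \in I}$ is a countable family of Borel equivalence relations
  on $X$, and $P$ is an upward-closed Borel family of subsets of $I$. Then there
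  are analytic sets $K_n \subseteq X$ such that $E$ has countable index over
  $G_n$ on $\co K_n$ for all $n$, and one of the following holds:
  \begin{enumerate}
    \item The set $K_P$ is empty.
    \item There is a continuous homomorphism $\phi \colon Z \to K_P$ from
      $\Eone$ to $E$ that splits $G_n$ at each point of $\phi^{-1}(K_n)$, for
      all $n \in I$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The sets $K_n$ that we define will be $(E \cap G_n)$-invariant. So, by pulling
  back along a continuous surjection, we can assume that $X = \N^\N$. By
  relativizing, we can assume that $I \subseteq \N$ is recursive, $E$ is $\Sa$,
  $P$ is $\Da$, and the relations $G_n$ are uniformly $\Da$. Define
  \[
    K_n = \{ a \in X \mid \exists u \ (a \mathrel{E} u \text{ and } [a]_{G_n}
    \text{ is not } \Da(u)) \}.
  \]
  By the usual coding of $\Da(u)$ sets, the statement that $[a]_{G_n}$ is
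  $\Da(u)$ is $\Pa$ in $a$, $n$, and $u$. Hence the sets $K_n$ are uniformly
  $\Sa$, and $K_P$ is $\Sa$. As there are only countably many $\Da(u)$ sets,
  $[u]_E \setminus K_n$ meets only countably many $G_n$-classes. It remains to
  establish (2) when $K_P \neq \emptyset$.

  Recall that $\Omega_d = \{z \in X^d \mid \omega_1^z =
  \omega_1^{\mathrm{CK}}\}$ is $\Sa$ and meets every nonempty $\Sa$ subset of
  $X^d$, and that the Gandy--Harrington topology, which is generated by the $\Sa$
  sets, is Polish on $\Omega_d$ (see \cite{Gao}). We give this topology to all
  $\Sa$ subsets of the sets $\Omega_d$. Set $L = E \cap \Omega_2$ and
  \[
    W = \{z \in X^\N \mid \forall j \in \N \ (z_j, z_{j+1}) \in L\},
  \]
  and view $W$ as a closed subspace of $L^\N$. It has a basis consisting of the
  sets
  \[
    [A_0, \ldots, A_{N-1}] = \{z \in W \mid \forall j < N \ (z_j, z_{j+1}) \in
    A_j\},
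  \]
  where the sets $A_j \subseteq L$ are $\Sa$. Any finite $L$-path extends to an
  element of $W$ by repeating its last term, and two paths through a common point
  can be spliced there. Let $z \mathrel{Q_k} z'$ mean that $z_j = z'_j$ for all
  $j \ge k$. For $k < N$, the $Q_k$-saturation of $[A_0, \ldots, A_{N-1}]$
  consists of those $z$ such that $(z_j, z_{j+1}) \in A_j$ for $k \le j < N$ and
  $z_k$ is the endpoint of a path through $A_0, \ldots, A_{k-1}$. The latter
  condition is $\Sa$, so the saturation is open. Thus $W$ is a filtered space.

  Fix $n \in I$ for the next two claims, and set $G = G_n$ and $\widetilde{G} =
  \{(z,z') \mid z_0 \mathrel{G} z'_0\}$. An open set $O \subseteq W$ is
  \emph{$k$-determined} if $Q_k \res O \subseteq \widetilde{G}$, and
  \emph{$k$-thin} if $\widetilde{G} \cap (Q_{k+1} \res O)$ is meager in
  $Q_{k+1}$. The first claim adapts Harrington's proof of Silver's theorem.

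  \begin{claim} \label{step}
    Suppose that $k < N$ and $O = [A_0, \ldots, A_{N-1}]$ is nonempty and
    $k$-determined. Then either $O$ is $k$-thin, or there is a $\Sa$ set $A
    \subseteq A_k$ for which $\{z \in O \mid (z_k, z_{k+1}) \in A\}$ is nonempty
    and $(k+1)$-determined.
  \end{claim}

  \begin{proof}
    By shrinking $A_k$ without changing $O$, we can assume that each of its
    elements is $(z_k, z_{k+1})$ for some $z \in O$. For $b$ in the first
    projection of $A_k$, splicing shows that the nonempty set $\{z_0 \mid z \in O
    \text{ and } z_k = b\}$ lies in one $G$-class. Write $b \approx b'$ if $b$
    and $b'$ give the same class. On this projection, both $\approx$ and its
    negation are $\Sa$. If the second alternative fails, then:
    \begin{quote}
      ($*$) Every nonempty $\Sa$ subset of $A_k$ contains pairs $(b,u)$ and
      $(c,u)$ with $b \not\approx c$.
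    \end{quote}

    For $\Sa$ sets $A', A'' \subseteq A_k$, set
    \[
      \Pi(A', A'') = \{(b, b', u) \mid (b,u) \in A' \text{ and } (b',u) \in
      A''\}.
    \]
    These sets form a basis for a Polish topology on $\Pi = \Pi(A_k, A_k)$. The
    map $(z,z') \mapsto (z_k, z'_k, z_{k+1})$ from $Q_{k+1} \res O$ to $\Pi$ is
    continuous. It is also open, because the image of a basic open set is
    described by separate $\Sa$ conditions on $(b,u)$, on $(b',u)$, and on $u$.
    So it is enough to show that $\{(b,b',u) \in \Pi \mid b \approx b'\}$ is
    meager.

    Otherwise, this set is comeager in a nonempty set $\Pi(A', A'')$. We can
    assume that $A'$ and $A''$ have the same second projection. By ($*$), the
    $\Sa$ set
    \[
      T = \{(b,c,u) \in \Omega_3 \mid (b,u), (c,u) \in A' \text{ and } b
      \not\approx c\}
    \]
    is nonempty. Then $\{(b,c,b',u) \mid (b,c,u) \in T \text{ and } (b',u) \in
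    A''\}$ can be viewed as a nonempty closed subspace of $T \times A''$. The
    maps sending $(b,c,b',u)$ to $(b,b',u)$ and to $(c,b',u)$ are continuous and
    open maps from this space to $\Pi(A',A'')$, since projections of $\Sa$ sets
    are $\Sa$. Hence its generic point satisfies $b \approx b' \approx c$, a
    contradiction.
  \end{proof}

  \begin{claim} \label{thin}
    Every nonempty open subset of $W_n = \{z \in W \mid z_0 \in K_n\}$ has a
    nonempty open subset that is $k$-thin for some $k$.
  \end{claim}

  \begin{proof}
    Suppose that a nonempty basic set of length $N$ is a counterexample. Every
    open set is $0$-determined, so $N$ applications of Claim \ref{step} shrink it
    to a nonempty $N$-determined set $O = [A_0, \ldots, A_{N-1}]$. Set $\Gamma(b)
    = \{z_0 \mid z \in O \text{ and } z_N = b\}$, and consider the $\Sa$ set
    \[
      B = \{(b,u) \in E \mid \exists a \in \Gamma(b) \ [a]_G \text{ is not }
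      \Da(u)\}.
    \]
    It is nonempty, because $O \subseteq W_n$. So $A_N = B \cap \Omega_2$ is
    nonempty, and hence so is $[A_0, \ldots, A_N]$. One more application of Claim
    \ref{step} gives a nonempty $\Sa$ set $A \subseteq A_N$ for which $O' = [A_0,
    \ldots, A_{N-1}, A]$ is $(N+1)$-determined. Fix $(b,u) \in A$, and $a \in
    \Gamma(b)$ whose $G$-class is not $\Da(u)$. By splicing, the $\Sa(u)$ set
    $\{z_0 \mid z \in O' \text{ and } z_{N+1} = u\}$ contains $a$ and lies in one
    $G$-class. As $G$ is $\Da$, this class is both $\Sa(u)$ and $\Pa(u)$, a
    contradiction.
  \end{proof}

  For each $n \in I$, the set $W_n$ is open, and Claim \ref{thin} gives
  countably many open sets $O_{n,i} \subseteq W_n$ whose union is dense in
  $W_n$, such that $O_{n,i}$ is $k_{n,i}$-thin with respect to $G_n$. Apply
  Proposition \ref{mycielski} to the nonempty open set $\{z \in W \mid z_0 \in
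  K_P\}$. We obtain a continuous map $\psi$ from $Z$ into this set such that:
  \begin{itemize}
    \item It is a homomorphism from each $\F_k$ to $Q_k$.
    \item Its range avoids the nowhere dense sets $W_n \setminus \bigcup_i
      O_{n,i}$.
    \item If $k = k_{n,i}$, $(x,y) \in \F_{k+1} \setminus \F_k$, and $\psi(x),
      \psi(y) \in O_{n,i}$, then $\psi(x)_0$ and $\psi(y)_0$ are not
      $G_n$-related.
  \end{itemize}
  Define $\phi(x) = \psi(x)_0$. The terms of each element of $W$ are pairwise
  $E$-related, so $\phi$ is a homomorphism from $\Eone$ to $E$. It splits $G_n$
  on each of the sets $\psi^{-1}(O_{n,i})$, and these cover $\phi^{-1}(K_n)$.
\end{proof}

\section{Tests} \label{sec:tests}

Let $E$ be an equivalence relation on a Polish space $X$, and let $R \subseteq
X \times X$. A Borel set $B \subseteq X$ is \emph{$(E,R)$-good} if there is a
classifiable Borel equivalence relation on $B$ that is contained in $R$ and over
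which $E$ has countable index on $B$.

Suppose that $H \subseteq R$ is an equivalence relation on $X$. A \emph{test}
for $(H,R)$ consists of a countable family $(G_n)_{n \in I}$ of Borel
equivalence relations on $X$ and an upward-closed Borel family $P$ of subsets of
$I$, such that the following hold for all analytic sets $K_n \subseteq X$:
\begin{enumerate}
  \renewcommand{\theenumi}{\alph{enumi}}
  \item If $E$ is an analytic equivalence relation that has countable index
    over $G_n$ on $\co K_n$ for all $n$, then every Borel set disjoint from $K_P$
    is $(E,R)$-good.
  \item If $\phi \colon Z \to K_P$ is Borel and $\phi(Z)$ lies in one $H$-class,
    then there are $n \in I$ and an aligned $\psi$ such that $\phi(\psi(Z))$ lies
    in $K_n$ and in one $G_n$-class.
\end{enumerate}

\begin{proposition} \label{tests}
  Suppose that $H \in \calK$ and $R \supseteq H$ is Borel. Then there is a test
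  for $(H,R)$.
\end{proposition}

\begin{proof}
  We proceed by induction on the least $\alpha$ for which $H \in \calK_\alpha$.
  When we combine tests $((G_n)_{n \in I_i}, P_i)$ for $i \in \N$, we take the
  sets $I_i$ to be pairwise disjoint, and write $K^i$ for $K_{P_i}$. In each
  verification of (a), $E$ is as in (a) and $B$ is a Borel set disjoint from
  $K_P$. In each verification of (b), $\phi$ is as in (b).

  \emph{Case 1: $H$ is classifiable.} By Proposition \ref{scott}(2), there is a
  classifiable Borel equivalence relation $G_0$ between $H$ and $R$. Set $I =
  \{0\}$ and $P = \{I\}$. Then $K_P = K_0$, and both conditions are immediate.

  \emph{Case 2: $H = \bigcup_i H_i$, where each $H_i$ has lower rank.} Fix tests
  for the pairs $(H_i, R)$. Set $I = \bigcup_i I_i$ and $P = \{p \subseteq I \mid
  \forall i \ p \cap I_i \in P_i\}$, so that $K_P = \bigcap_i K^i$.

  For (a), Novikov's separation theorem gives a partition of $B$ into Borel sets
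  $B_i$ disjoint from $K^i$. Each $B_i$ is $(E,R)$-good, and the disjoint union
  of the witnesses shows that $B$ is too.

  For (b), fix $a \in \phi(Z)$. The analytic sets $\phi^{-1}([a]_{H_i})$ cover
  $Z$, so one of them contains the range of an aligned map $\psi$. Apply the
  $i$th test to $\phi \circ \psi$.

  \emph{Case 3: $H = \bigcap_i H_i$, where each $H_i$ has lower rank.} By
  Proposition \ref{majorants}(2), there are Borel equivalence relations $R_i
  \supseteq H_i$ whose intersection $G_*$ is contained in $R$. Fix tests for the
  pairs $(H_i, R_i)$. Treating $*$ as a new index, set $I = \{*\} \cup \bigcup_i
  I_i$ and
  \[
    P = \{p \subseteq I \mid {*} \in p \text{ or } \exists i \ p \cap I_i \in
    P_i\},
  \]
  so that $K_P = K_* \cup \bigcup_i K^i$.

  For (a), set $E' = (E \cap G_*) \res B$. The set $B$ is $(E,R_i)$-good and $E'
  \subseteq R_i$. So Corollary \ref{conversion:classifiable} yields classifiable
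  Borel equivalence relations $F_i$ on $B$ with $E' \subseteq F_i \subseteq R_i$.
  Their intersection is classifiable and Borel, and lies between $E'$ and $R$. As
  $B$ is disjoint from $K_*$, the relation $E$ has countable index over $E'$ on
  $B$. Thus $B$ is $(E,R)$-good.

  For (b), the preimages of $K_*$ and of the sets $K^i$ are analytic and cover
  $Z$. After composing with an aligned map, we can therefore assume that
  $\phi(Z)$ lies in $K_*$ or in some $K^i$. In the former case we are done, since
  $H \subseteq G_*$. In the latter case the $i$th test applies, since $H
  \subseteq H_i$.

  \emph{Case 4: $H = D^\sharp$, where $D$ has lower rank.} By Proposition
  \ref{majorants}(3), there is a Borel equivalence relation $D_1 \supseteq D$ for
  which $G_* = D_1^\sharp$ is contained in $R$. Let $H_i$ and $R_i$ be the
  pullbacks of $D$ and $D_1$ along $x \mapsto (x,i)$. Fix tests for the pairs
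  $(H_i, R_i)$, and define $I$ and $P$ as in Case 3.

  For (a), again set $E' = (E \cap G_*) \res B$, and define an analytic
  equivalence relation $E''$ on $B \times \N$ by
  \[
    (x,i) \mathrel{E''} (y,j) \iff x \mathrel{E'} y \text{ and } (x,i)
    \mathrel{D_1} (y,j).
  \]
  For each $i$, put a witness to the $(E,R_i)$-goodness of $B$ on $B \times
  \{i\}$. The disjoint union of these relations is a classifiable Borel
  subequivalence relation of $D_1$ over which $E''$ has countable index. So
  Corollary \ref{conversion:classifiable} gives a classifiable Borel equivalence
  relation $D_2$ on $B \times \N$ with $E'' \subseteq D_2 \subseteq D_1$. As $E'
  \subseteq D_1^\sharp$, we have
  \[
    E' \subseteq (E'')^\sharp \subseteq D_2^\sharp \subseteq D_1^\sharp
    \subseteq R.
  \]
  The relation $D_2^\sharp$ is classifiable and Borel, and $E$ has countable
  index over $E'$ on $B$. Thus $B$ is $(E,R)$-good.

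  For (b), we can again assume that $\phi(Z)$ lies in $K_*$, in which case we are
  done, or in some $K^i$. In the latter case, fix $a \in \phi(Z)$. The analytic
  sets $\{x \in Z \mid (\phi(x), i) \mathrel{D} (a,j)\}$, for $j \in \N$, cover
  $Z$, so one of them contains the range of an aligned map $\psi$. Then
  $\phi(\psi(Z))$ lies in one $H_i$-class, and the $i$th test applies.
\end{proof}

\section{Primary results} \label{sec:primary}

\begin{proof}[Proof of Theorem \ref{intro:pairs}]
  Suppose first that $\phi$ witnesses (2). By Lusin's separation theorem, there
  is a Borel set $R \supseteq F$ disjoint from $(\phi \times \phi)(\co\Eone)$.
  Then $\phi$ reduces $\Eone$ to every equivalence relation between $E$ and $R$.
  As $\Eone$ is not classifiable, (1) fails.

  Suppose now that (1) fails for a Borel set $R \supseteq F$. By Proposition
  \ref{majorants}(1), we can assume that $R$ is an equivalence relation. Fix a
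  test $((G_n)_{n \in I}, P)$ for $(F,R)$, and apply Theorem \ref{local} to it
  and to $E$. If $K_P$ were empty, then the whole space would be $(E,R)$-good, and
  Corollary \ref{conversion:classifiable} would contradict the choice of $R$. So
  there is a continuous homomorphism $\phi \colon Z \to K_P$ from $\Eone$ to $E$
  that splits each $G_n$ at every point of $\phi^{-1}(K_n)$.

  There is no aligned $\psi$ for which $\phi(\psi(Z))$ lies in one $F$-class.
  Otherwise, condition (b) would give $n \in I$ and an aligned $\psi'$ such that
  $\phi \circ \psi \circ \psi'$ takes its values in $K_n$ and in one $G_n$-class,
  although this map splits $G_n$ at every point. Condition (2) now follows from
  Corollaries \ref{tame:separate} and \ref{injective}.
\end{proof}

Theorem \ref{intro:main} is the special case of Theorem \ref{intro:pairs} in
which $E = F$ is Borel. The remaining two theorems are consequences of the
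following fact.

\begin{theorem} \label{onestep}
  Suppose that $X$ is a Polish space, $(E_n)_{n \in \N}$ is a sequence of Borel
  equivalence relations on $X$, each of which is potentially $F_\sigma$ or in
  $\calK$, and $E \subseteq \bigcup_n E_n$ is an analytic equivalence relation on
  $X$. Then at least one of the following holds:
  \begin{enumerate}
    \item There is a partition of $X$ into Borel sets $B_n$ such that $E$ has
      countable index over $E_n$ on $B_n$ for all $n$.
    \item There is a continuous map that is an embedding of $\Eone$ into both $E$
      and $\bigcup_n E_n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Apply Theorem \ref{local} with $G_n = E_n$ and $P = \{\N\}$. If $\bigcap_n K_n
  = \emptyset$, then Novikov's separation theorem gives (1). Otherwise, there is
  a continuous homomorphism $\phi$ from $\Eone$ to $E$ that splits every $E_n$ at
  every point. This property survives composition with aligned maps. By Corollary
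  \ref{tame:separate}, we can therefore assume that $\phi^{-1}(E_n) \subseteq
  \Eone$ whenever $E_n \in \calK$.

  For every other $n$, Corollary \ref{aligned} allows us to assume that $\phi$ is
  continuous with respect to a Polish topology making $E_n$ an $F_\sigma$ set.
  Then $\phi^{-1}(E_n)$ is a countable union of closed sets, each contained in $O
  \times Z$ for some clopen set $O$ on which $\phi$ splits $E_n$. By Lemma
  \ref{splitting} and Corollary \ref{aligned}, some aligned map sends $\co\Eone$
  outside all of these closed sets. Condition (2) now follows from Corollary
  \ref{injective}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:products}]
  The two conditions are exclusive because $\Eone$ is not classifiable. Suppose
  that (2) fails, and write $E = \bigcap_m F_m$, where each $F_m$ is
  $\sigma$-smooth. Fix $m$, and write $F_m = \bigcup_n E_n$, where each $E_n$ is
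  smooth. Theorem \ref{onestep} gives a Borel partition $(B_n)_n$ for which $E$
  has countable index over the smooth subequivalence relation $\bigcup_n E_n \res
  B_n$ of $F_m$. By Proposition \ref{conversion}, some Borel pullback of
  $\Delta(2^\N)^+$ lies between $E$ and $F_m$. Hence $E$ is Borel reducible to
  $(\Delta(2^\N)^+)^\N$, and therefore to $\Delta(2^\N)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:unions}]
  Write $E = \bigcup_n E_n$, where each $E_n$ is Borel reducible to a member of
  $\calF$, and is therefore Borel and either potentially $F_\sigma$ or in
  $\calK$. If there is no continuous embedding of $\Eone$ into $E$, then Theorem
  \ref{onestep} gives a Borel partition $(B_n)_n$ for which $E$ has countable
  index over $E' = \bigcup_n E_n \res B_n$. As $\calF$ is closed under countable
  disjoint unions, $E'$ is Borel reducible to some $F \in \calF$. By
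  \cite[Proposition 3.8]{dRM}, every countable-index Borel superequivalence
  relation of $E'$ is then Borel reducible to a countable-index Borel
  superequivalence relation of $F$. So $E$ is Borel reducible to a member of
  $\calF$.
\end{proof}

\end{document}
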